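\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of equicontinuity and tightness]{A short proof of equicontinuity and tightness of bi-continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruse and Schwenninger showed that a bi-continuous semigroup is quasi-equicontinuous for the mixed topology if this topology is C-sequential, and quasi-equitight if, in addition, the mixed and the submixed topology agree. We derive the first assertion from the compactness of $[0,\infty]$ and the second from the first by normalising a vector. The submixed topology does not enter, so the additional hypothesis can be omitted.
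\end{abstract}
\maketitle

\section{Introduction}

Many operator semigroups on a Banach space $(X,\|\cdot\|)$, among them dual semigroups and transition semigroups, have orbits which are continuous only for a coarser locally convex topology $\tau$. K\"uhnemund's bi-continuous semigroups \cite{kuehnemund2001,kuehnemund2003} describe this situation by a condition on norm-bounded $\tau$-convergent sequences. Often one needs information on neighbourhoods instead of sequences. Equicontinuity for Wiweger's mixed topology $\gamma$ \cite{wiweger1961} gives access to semigroup theory on locally convex spaces, and equitightness is a hypothesis of perturbation theorems such as \cite[Theorem 1.2, p.~669]{es_sarhir2006}.

The main theorem of Kruse and Schwenninger \cite[Theorem 3.17]{kruse2022} provides both properties. It states that every $\tau$-bi-continuous semigroup is quasi-$\gamma$-equicontinuous if $(X,\gamma)$ is C-sequential, and quasi-equitight if moreover $\gamma$ equals the submixed topology $\gamma_{s}$. They deduce the first assertion from Kraaij's theory, namely from \cite[Corollaries 4.7, 6.5, Proposition 7.3, Theorem 7.4]{kraaij2016}, and the second from the explicit form of the seminorms of $\gamma_{s}$. They also give a direct proof when $\tau$ is metrisable on the unit ball \cite[Proposition 3.18]{kruse2022}.

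The shortest earlier route to the first assertion that we know of comes from recent work of Kruse and Seifert \cite{kruse2026} on general operator families. It has three stages. First, local bi-equicontinuity becomes global after rescaling \cite[Proposition 1.4 (b), p.~8]{kuehnemund2001}. Second, bi-equicontinuity is converted into sequential $\gamma$-equicontinuity (cf.~\cite[Proposition 1.6, p.~313]{farkas2011}). Third, sequential equicontinuity implies equicontinuity on a C-sequential space \cite[Proposition 2.2, Theorem 2.3]{kruse2026}, which is shown by forming a supremum of seminorms and applying a characterisation due to Snipes \cite[Theorem 1]{snipes1973}.

In this note we replace these three stages by the extraction of one convergent subsequence in $[0,\infty]$. No intermediate notion of equicontinuity, no auxiliary seminorm and no theorem on C-sequential spaces is needed. Equitightness then follows by homogeneity, without the topology $\gamma_{s}$ and without the hypothesis $\gamma=\gamma_{s}$. Beyond its definition, we use only two classical facts about $\gamma$: it is locally convex, and its convergent sequences are norm-bounded. The earlier proofs use both as well.

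The devices we employ are not new. The compactness step is the sequential form of the tube lemma from general topology, and the normalisation is familiar from Ehrling's lemma. Compactness of the parameter set is exploited on the dual side in \cite[Lemma 3.8, Corollary 3.10]{kunze2009} and \cite[Lemma 3.2]{kraaij2016}. Arguing by contradiction along pairs $(t_{n},x_{n})$ is the method of \cite[Proposition 3.18]{kruse2022}, and our set $U$ in \eqref{eq:U} corresponds to the unit ball of the seminorm in \cite[Proposition 2.2]{kruse2026}. Our comparison with \cite{kruse2026} concerns Section 2 of that paper. Its later sections also treat equitightness, and we claim the removal of $\gamma=\gamma_{s}$ as an improvement only over \cite{kruse2022}.

Section \ref{sect:notions} contains the setting, Section \ref{sect:continuity} the theorem and its proof, and Section \ref{sect:applications} two consequences of omitting the hypothesis $\gamma=\gamma_{s}$.

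\section{Notions and preliminaries}
\label{sect:notions}

Vector spaces are real or complex. For a Banach space $(X,\|\cdot\|)$ we write $B$ for its closed unit ball and $\mathcal{L}(X)$ for its bounded linear operators. The norms of operators and functionals are also denoted by $\|\cdot\|$.

\begin{ass}[{\cite[Assumptions 1, p.~206]{kuehnemund2003}}]\label{ass:standard}
The Banach space $(X,\|\cdot\|)$ carries a topology $\tau$ with the following properties.
\begin{enumerate}
\item[(i)] $\tau$ is Hausdorff, locally convex and coarser than the norm topology.
\item[(ii)] Norm-bounded $\tau$-Cauchy sequences are $\tau$-convergent.
\item[(iii)] $\|x\|=\sup\{|y(x)|\;|\;y\in(X,\tau)',\,\|y\|\leq 1\}$ for all $x\in X$.
\end{enumerate}
\end{ass}

Throughout, $(X,\|\cdot\|,\tau)$ satisfies Assumption \ref{ass:standard}, and $\mathcal{P}_{\tau}$ is any directed system of seminorms generating $\tau$.

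\begin{defn}\label{defn:mixed}
\begin{enumerate}
\item[(a)] Among the linear topologies between $\tau$ and the norm topology which agree with $\tau$ on every norm-bounded set, the finest one is called the \emph{mixed topology} $\gamma$.
\item[(b)] A subset $U$ of a topological space is \emph{sequentially open} if every sequence with a limit in $U$ lies eventually in $U$. The space $(X,\gamma)$ is \emph{C-sequential} if its convex sequentially open subsets are open (see \cite[p.~273]{snipes1973}).
\end{enumerate}
\end{defn}

The topology $\gamma$ is locally convex by its construction in \cite[Section 2.1, Lemmas 2.2.1, 2.2.2]{wiweger1961}. Its convergent sequences are well known, but we include the argument for completeness.

\begin{prop}[{\cite[I.1.10 Proposition, p.~9]{cooper1978}}]\label{prop:sequences}
A sequence in $X$ is $\gamma$-convergent to $x$ if and only if it is norm-bounded and $\tau$-convergent to $x$.
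\end{prop}
\begin{proof}
In view of Definition \ref{defn:mixed} (a) it suffices to show that a $\gamma$-null sequence $(x_{n})_{n\in\N}$ is norm-bounded. If it is not, then after passing to a subsequence Assumption \ref{ass:standard} (iii) yields $y_{n}\in(X,\tau)'$ with $\|y_{n}\|\leq 1$ and $|y_{n}(x_{n})|>n$. The seminorm $s(z):=\sup_{n\in\N}|y_{n}(z)|/n$ satisfies $s\leq\|\cdot\|$ and
\[
s(z)\leq\max_{n\leq N}|y_{n}(z)|+\frac{\|z\|}{N},\quad z\in X,\,N\in\N,
\]
so it tends to zero along every norm-bounded $\tau$-null net. Hence adjoining $s$ to $\mathcal{P}_{\tau}$ does not change the topology on norm-bounded sets, and $s$ is $\gamma$-continuous by the maximality of $\gamma$. This contradicts $s(x_{n})>1$ for all $n\in\N$.
\end{proof}

\begin{defn}[{\cite[Definition 3, p.~207]{kuehnemund2003}}]\label{defn:bi_continuous}
A \emph{$\tau$-bi-continuous semigroup} is a family $(T(t))_{t\geq 0}$ in $\mathcal{L}(X)$ such that
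\begin{enumerate}
\item[(i)] $T(0)=\id$ and $T(t+s)=T(t)T(s)$ for $t,s\geq 0$,
\item[(ii)] every orbit $t\mapsto T(t)x$ is $\tau$-continuous on $[0,\infty)$,
\item[(iii)] $\sup_{t\geq 0}e^{-\omega t}\|T(t)\|<\infty$ for some $\omega\in\R$,
\item[(iv)] $\sup_{0\leq t\leq t_{0}}p(T(t)z_{n})\to 0$ for all $t_{0}\geq 0$, $p\in\mathcal{P}_{\tau}$ and all norm-bounded $\tau$-null sequences $(z_{n})_{n\in\N}$.
\end{enumerate}
The infimum of the numbers $\omega$ in (iii) is the \emph{growth bound} $\omega_{0}(T)$.
\end{defn}

\section{Equicontinuity and tightness}
\label{sect:continuity}

We follow the terminology of \cite[Section 3]{kruse2022}. Equitightness goes back to Farkas \cite[Definitions 1.2.20, 1.2.21, p.~12]{farkas2003}, who calls such families local.

\begin{defn}
A family $(S(t))_{t\in I}$ of linear maps $X\to X$ is
\begin{enumerate}
\item[(a)] \emph{$\gamma$-equicontinuous} if for each $\gamma$-neighbourhood $V$ of zero there is a $\gamma$-neighbourhood $U$ of zero with $S(t)U\subset V$ for all $t\in I$,
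\item[(b)] \emph{equitight} if for all $\varepsilon>0$ and $p\in\mathcal{P}_{\tau}$ there are $\widetilde{p}\in\mathcal{P}_{\tau}$ and $C\geq 0$ with
\[
p(S(t)x)\leq C\widetilde{p}(x)+\varepsilon\|x\|,\quad t\in I,\,x\in X.
\]
\end{enumerate}
A family $(T(t))_{t\geq 0}$ is \emph{quasi-$\gamma$-equicontinuous} or \emph{quasi-equitight} if $(e^{-\alpha t}T(t))_{t\geq 0}$ has the respective property for some $\alpha\in\R$.
\end{defn}

The following statement contains both parts of \cite[Theorem 3.17]{kruse2022}.

\begin{thm}\label{thm:main}
Suppose that $(X,\|\cdot\|,\tau)$ satisfies Assumption \ref{ass:standard} and that $(X,\gamma)$ is C-sequential. Then every $\tau$-bi-continuous semigroup $(T(t))_{t\geq 0}$ is
\begin{enumerate}
\item[(a)] quasi-$\gamma$-equicontinuous, and
\item[(b)] quasi-equitight.
\end{enumerate}
In both parts one may take any $\alpha>\omega_{0}(T)$.
\end{thm}
\begin{proof}
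Let $\alpha>\omega_{0}(T)$ and $S(t):=e^{-\alpha t}T(t)$. Then $\|S(t)\|$ is bounded and tends to zero as $t\to\infty$. We set $S(\infty):=0$.

(a) Let $V$ be a convex $\gamma$-open set containing zero. The set
\begin{equation}\label{eq:U}
U:=\{x\in X\;|\;S(t)x\in V\text{ for all }t\in[0,\infty]\}
\end{equation}
is convex and contains zero. As $(X,\gamma)$ is C-sequential, it suffices to show that $U$ is sequentially $\gamma$-open. Otherwise there are $x_{n}\in X$ and $t_{n}\in[0,\infty)$ such that $x_{n}\to x\in U$ in $\gamma$ and $S(t_{n})x_{n}\notin V$ for all $n$. Passing to a subsequence, we may assume that $t_{n}\to t\in[0,\infty]$. By Proposition \ref{prop:sequences} the sequence $(x_{n})_{n\in\N}$ is norm-bounded and $\tau$-convergent to $x$. It follows that
\[
S(t_{n})x_{n}=S(t_{n})(x_{n}-x)+S(t_{n})x\longrightarrow 0+S(t)x\quad\text{in }\tau.
\]
Indeed, for $t<\infty$ this holds by Definition \ref{defn:bi_continuous} (iv) and (ii), and for $t=\infty$ both summands tend to zero in norm. Being norm-bounded, $(S(t_{n})x_{n})_{n\in\N}$ converges to $S(t)x$ in $\gamma$ as well. But $S(t)x$ belongs to the $\gamma$-open set $V$, which is a contradiction.

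(b) Given $\varepsilon>0$ and $p\in\mathcal{P}_{\tau}$, take $V:=\{z\in X\;|\;p(z)<\varepsilon\}$ in \eqref{eq:U}. Since $U$ is $\gamma$-open, $U\cap B$ is $\tau$-open in $B$. So there are $\widetilde{p}\in\mathcal{P}_{\tau}$ and $\delta>0$ such that $U$ contains every $z\in B$ with $\widetilde{p}(z)\leq\delta$. For $x\neq 0$ the vector $z:=x/(\delta^{-1}\widetilde{p}(x)+\|x\|)$ is of this kind, and therefore
\[
p(S(t)x)\leq\frac{\varepsilon}{\delta}\,\widetilde{p}(x)+\varepsilon\|x\|,\quad t\geq 0,\,x\in X.\qedhere
\]
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(a)] The proof uses neither the semigroup law nor Assumption \ref{ass:standard} (ii). It does use the continuity of the orbits, which is part of bi-continuity but is not required in \cite[Theorem 2.3]{kruse2026}. This is what allows us to compute a single limit in place of estimates that are uniform in $t$.
\item[(b)] The normalisation in the proof of part (b) applies to any family of linear maps $X\to X$ whose restrictions to $B$ are $\tau$-equicontinuous at zero, and shows that it is equitight. Hence the implication (c)$\Rightarrow$(e) of \cite[Proposition 3.16]{kruse2022} can be reversed without assuming $\gamma=\gamma_{s}$.
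\end{enumerate}
\end{rem}

\section{Applications}
\label{sect:applications}

In examples one usually verifies that $\tau$ is metrisable on the unit ball. In this case we obtain \cite[Proposition 3.18 (b)]{kruse2022} without its hypothesis $\gamma=\gamma_{s}$.

\begin{cor}\label{cor:metrisable}
Suppose that $(X,\|\cdot\|,\tau)$ satisfies Assumption \ref{ass:standard} and that $\tau$ is metrisable on $B$. Then every $\tau$-bi-continuous semigroup on $X$ is quasi-equitight.
\end{cor}
\begin{proof}
We did not use C-sequentiality to show that the set $U$ in \eqref{eq:U} is sequentially $\gamma$-open. Thus $U\cap B$ is sequentially open in the metrisable space $(B,\tau)$, hence open in it. This is all that the proof of Theorem \ref{thm:main} (b) requires.
\end{proof}

Finally, consider the space $\mathcal{L}(E;F)$ of bounded operators between Banach spaces $E$ and $F$ with the strong operator topology $\tau_{\operatorname{sot}}$.

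\begin{cor}
If $E$ is separable, then every $\tau_{\operatorname{sot}}$-bi-continuous semigroup on $\mathcal{L}(E;F)$ is quasi-equitight.
\end{cor}
\begin{proof}
Assumption \ref{ass:standard} (i) is clear, (ii) follows from the completeness of $F$, and (iii) is seen from the functionals $R\mapsto y(Ru)$ with $u$ and $y$ in the unit balls of $E$ and $F'$. If $(u_{n})_{n\in\N}$ is dense in the unit ball of $E$, then the metric $(R,Q)\mapsto\sum_{n=1}^{\infty}2^{-n}\|Ru_{n}-Qu_{n}\|$ induces $\tau_{\operatorname{sot}}$ on the unit ball of $\mathcal{L}(E;F)$. So Corollary \ref{cor:metrisable} applies.
\end{proof}

This covers the implemented semigroups $R\mapsto T_{F}(t)RT_{E}(t)$ of norm-strongly continuous semigroups $T_{E}$ on $E$ and $T_{F}$ on $F$, which are $\tau_{\operatorname{sot}}$-bi-continuous by \cite[Proposition 3.16, p.~75]{kuehnemund2001}. For these semigroups, \cite[Theorem 4.11 (b)]{kruse2022} reaches the same conclusion under the further assumption that $F$ is finite-dimensional.

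\begin{thebibliography}{99}

\bibitem{cooper1978}
J.B.~Cooper.
\emph{Saks spaces and applications to functional analysis}.
North-Holland Math. Stud. 28. North-Holland, Amsterdam, 1978.

\bibitem{es_sarhir2006}
A.~Es-Sarhir and B.~Farkas.
Perturbation for a class of transition semigroups on the H\"older space $C^{\theta}_{b,\mathrm{loc}}(H)$.
\emph{J. Math. Anal. Appl.}, 315:666--685, 2006.

\bibitem{farkas2003}
B.~Farkas.
\emph{Perturbations of bi-continuous semigroups}.
PhD thesis, E\"otv\"os Lor\'and University, Budapest, 2003.

\bibitem{farkas2011}
B.~Farkas.
Adjoint bi-continuous semigroups and semigroups on the space of measures.
\emph{Czechoslovak Math. J.}, 61:309--322, 2011.

\bibitem{kraaij2016}
R.~Kraaij.
Strongly continuous and locally equi-continuous semigroups on locally convex spaces.
\emph{Semigroup Forum}, 92:158--185, 2016.

\bibitem{kruse2022}
K.~Kruse and F.L.~Schwenninger.
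On equicontinuity and tightness of bi-continuous semigroups.
\emph{J. Math. Anal. Appl.}, 509:125985, 2022. arXiv:2110.01244.

\bibitem{kruse2026}
K.~Kruse and C.~Seifert.
Strongly continuous and locally equicontinuous families of operators and their relation to bi-continuity.
Preprint, 2026. arXiv:2604.13607.

\bibitem{kuehnemund2001}
F.~K\"uhnemund.
\emph{Bi-continuous semigroups on spaces with two topologies: Theory and applications}.
PhD thesis, Eberhard-Karls-Universit\"at T\"ubingen, 2001.

\bibitem{kuehnemund2003}
F.~K\"uhnemund.
A Hille--Yosida theorem for bi-continuous semigroups.
\emph{Semigroup Forum}, 67:205--225, 2003.

\bibitem{kunze2009}
M.~Kunze.
Continuity and equicontinuity of semigroups on norming dual pairs.
\emph{Semigroup Forum}, 79:540--560, 2009.

\bibitem{snipes1973}
R.F.~Snipes.
C-sequential and S-bornological topological vector spaces.
\emph{Math. Ann.}, 202:273--283, 1973.

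\bibitem{wiweger1961}
A.~Wiweger.
Linear spaces with mixed topology.
\emph{Studia Math.}, 20:47--68, 1961.

\end{thebibliography}
\end{document}
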